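\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{cond}{Condition}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\vc}{\bm}
\newcommand{\Ps}{{}_{(n)}\vc{P}_{\ast}}
\newcommand{\Pn}{{}_{(n)}\vc{P}_{n}}
\newcommand{\ps}{{}_{(n)}\vc{\pi}_{\ast}}
\newcommand{\pn}{{}_{(n)}\vc{\pi}_{n}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
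\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Optimal Error Bounds for Augmented Truncations of\\
Discrete-Time Block-Monotone Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the worst-case truncation error of block-monotone
Markov chains. Under the geometric drift condition
$\vc{P}\vc{v}\le\gamma\vc{v}+b\vc{1}_0$, we first show that the total
variation error of every block-augmented truncation is at most
$2(b+\gamma-1)\log V/\{(V-1)\log(1/\gamma)\}$, where $V$ is the least value of
$\vc{v}$ on the discarded states. The bound is asymptotically exact, including
its constant, and no method that reads only the retained rows of $\vc{P}$ does
better. For the last-column-block augmentation we also allow drift toward an
arbitrary finite set, with no minorization condition. We then treat dominated
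chains and subgeometric drift conditions. Finally we prove that, for
block-monotone GI/G/1-type chains with aperiodic increments, the error is of
exactly the order of the discarded stationary mass.
\end{abstract}

\section{Introduction}\label{sec-intro}

Queues in a Markovian environment lead to Markov chains whose states consist of
an unbounded level and a finite phase. Their stationary distributions are often
computed by cutting the chain off at some level and redistributing the lost
transition probabilities. One then needs to know how large the resulting error
can be, and whether another use of the same data would make it smaller.

For monotone chains, Gibson and Seneta \cite{Gibs87} prove convergence of the
augmented truncations, and Simonot \cite{Simo95} identifies the exponential
decay rate of the error in light-tailed cases. Tweedie \cite{Twee98} derives a
computable bound of order $\log v(n)/v(n)$ from a geometric drift function $v$,
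and Liu \cite{Liu10} treats polynomial drift. Masuyama
\cite{Masu15,Masu16,Masu17a} carries these bounds over to the block-monotone
chains of Li and Zhao \cite{Li00}, under geometric drift, under subgeometric
drift, and in continuous time.

Other studies do without monotonicity. Herv\'e and Ledoux \cite{Herv14} obtain
Tweedie's order with constants that involve a rate of convergence to
stationarity. Masuyama \cite{Masu17b} and Liu and Li \cite{Liu18} use
perturbation formulas and the Poisson equation. Infanger and Glynn \cite{Infa22}
and Glynn and Zheng \cite{Glyn25} give a posteriori bounds based on regenerative
cycles; see also the survey \cite{Kunt21}. The censored chain has the least
possible error \cite{Zhao96}, but it depends on the discarded rows of the
transition matrix. To our knowledge, the best bound obtainable from a drift
condition has not been determined, even for chains without phases.

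To describe the result that we improve, we fix some notation. Let
$\bbZ_+=\{0,1,\dots\}$, $\bbN=\{1,2,\dots\}$, $\bbD=\{1,\dots,d\}$,
$\bbF=\bbZ_+\times\bbD$ and $\bbF^{\leqslant n}=\{0,\dots,n\}\times\bbD$. Let
$\vc{P}=(p(k,i;l,j))$ be an irreducible and positive recurrent stochastic matrix
on $\bbF$, with $d\times d$ blocks $\vc{P}(k;l)$ and stationary vector
$\vc{\pi}$. We write $\vc{e}$ for a column vector of ones, $\vc{1}_K$ for the
indicator column vector of $\bbF^{\leqslant K}$, and $\|\vc{x}\|$ for the sum of
the absolute values of the entries of $\vc{x}$.

\begin{defn}[\cite{Li00}]
A stochastic matrix $\vc{S}$ on $\bbF$ is \emph{block-monotone}, written
$\vc{S}\in\BM_d$, if $\sum_{m\ge l}\vc{S}(k;m)$ is nondecreasing in $k$ for each
$l$. A nonnegative column vector $\vc{f}$ is \emph{block-increasing}, written
$\vc{f}\in\BI_d$, if $f(k,i)$ is nondecreasing in $k$ for each $i$.
\end{defn}

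For $n\in\bbN$, a \emph{block-augmented truncation} of $\vc{P}$ is a matrix
$\Ps$ such that, for all $k$,
\[
\Ps(k;l)\ge\vc{P}(k;l)\ \ (l\le n),\quad
\Ps(k;l)=\vc{O}\ \ (l>n),\quad
\sum_l\Ps(k;l)=\sum_l\vc{P}(k;l).
\]
The \emph{last-column-block-augmented truncation} $\Pn$ is the one with
$\Pn(k;n)=\sum_{m\ge n}\vc{P}(k;m)$. The stationary vectors of these matrices
are denoted by $\ps$ and $\pn$; they are unique in all our theorems.

\begin{prop}[Theorem 3.1 in \cite{Masu15}]\label{prop-old}
Let $\vc{P}\in\BM_d$, and let $\vc{P}\vc{v}\le\gamma\vc{v}+b\vc{1}_0$ with
$\vc{e}\le\vc{v}\in\BI_d$, $\gamma\in(0,1)$ and $b\in(0,\infty)$. Then, for
$m,n\in\bbN$,
\begin{align}
\|\pn-\vc{\pi}\|&\le\frac{4b\gamma^m}{1-\gamma}
 +2m\sum_{i\in\bbD}{}_{(n)}\pi_n(n,i),\label{old-1}\\
\|\pn-\vc{\pi}\|&\le\frac{b}{1-\gamma}
 \Bigl(4\gamma^m+2m\sum_{i\in\bbD}\frac1{v(n,i)}\Bigr).\label{old-2}
\end{align}
\end{prop}

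Put $V_n=\min_{i\in\bbD}v(n+1,i)$. Under the same hypotheses we prove that
\emph{every} block-augmented truncation satisfies
\begin{equation}\label{new}
\|\ps-\vc{\pi}\|\le\frac{2(b+\gamma-1)}{\log(1/\gamma)}\cdot
\frac{\log V_n}{V_n-1}
\end{equation}
(Theorem~\ref{thm-main}). This is smaller than (\ref{old-2}) for every $m$ at
which (\ref{old-2}) is nontrivial. Moreover, neither the order nor the constant
of (\ref{new}) can be improved uniformly over the class, by any method that uses
only the retained rows of $\vc{P}$ (Theorem~\ref{thm-opt}). Thus the uniform
order of (\ref{old-2}) was right and its constant was not. We also obtain the
following.
\begin{enumerate}
\item For $\pn$, the vector $\vc{1}_0$ may be replaced by any $\vc{1}_K$ at the
cost of an explicit term of order $1/V_n$. The bounds for $K\ge1$ in
\cite{Masu15,Masu16} need a lower bound on the probability of moving from level
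$K$ to level $0$; ours does not.
\item For each fixed chain with $V_n\to\infty$, the error of $\pn$ is
$o(\min\{n,\log V_n\}/V_n)$. If $V_n$ grows at least geometrically, the error is
$o(1/V_n)$ along a set of integers of density one.
\item For $d=1$, the bound (\ref{new}) holds without monotonicity of $\vc{P}$.
\item Under subgeometric drift we again find the exact asymptotic worst-case
error. For polynomial drift with exponent $\alpha\in(0,1)$ it has order
$V^{-\alpha}$, where the a priori bound of \cite{Masu16} has order
$V^{-\alpha^2}$.
\item For block-monotone GI/G/1-type chains with aperiodic increments of finite
mean, the error of $\pn$ is within a constant factor of that of the censored
chain, for light and heavy tails alike.
\end{enumerate}

Four sections follow. Section~\ref{sec-pre} collects facts on block
monotonicity. Section~\ref{sec-main} contains the main bound and its optimality,
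Section~\ref{sec-ext} the extensions, and Section~\ref{sec-app} the results on
GI/G/1-type chains. The extremal chains are built in the appendix.

\section{Preliminaries}\label{sec-pre}

\subsection{Definitions and notations}

Inequalities, positive parts $(\cdot)^+$ and scalar functions of vectors are
taken entrywise. For a row vector $\vc{x}$ on $\bbF$, let
$\vc{x}(k)=(x(k,i))_{i\in\bbD}$. Let $\vc{x}^{\leqslant n}$ be $\vc{x}$ with the
entries outside $\bbF^{\leqslant n}$ set to zero, and let
$\vc{x}^{>n}=\vc{x}-\vc{x}^{\leqslant n}$. For $\vc{f}\ge\vc{0}$, put
$\|\vc{x}\|_{\vc{f}}=\sum_{(k,i)}|x(k,i)|f(k,i)$. The discarded mass is
$\ol{\pi}(n)=\vc{\pi}^{>n}\vc{e}$. Every probability vector $\vc{x}$ supported
by $\bbF^{\leqslant n}$ satisfies
\begin{equation}\label{trivial}
\|\vc{x}-\vc{\pi}\|=2(\vc{\pi}-\vc{x})^+\vc{e}\ge2\ol{\pi}(n).
\end{equation}

Let $\vc{T}_d$ be the matrix whose $(k;l)$ block is the identity $\vc{I}$ for
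$k\ge l$ and $\vc{O}$ otherwise, so that
$(\vc{x}\vc{T}_d)(l)=\sum_{k\ge l}\vc{x}(k)$.

\begin{defn}[\cite{Li00,Masu15}]
For probability vectors, $\vc{x}\prec_d\vc{y}$ means
$\vc{x}\vc{T}_d\le\vc{y}\vc{T}_d$. For stochastic matrices,
$\vc{S}'\prec_d\vc{S}$ means $\vc{S}'\vc{T}_d\le\vc{S}\vc{T}_d$.
\end{defn}

If $\vc{x}\prec_d\vc{y}$, then $\vc{x}\vc{f}\le\vc{y}\vc{f}$ for all
$\vc{f}\in\BI_d$. Also $\sum_k\vc{x}(k)=\sum_k\vc{y}(k)$, because both vectors
have mass one, and hence $\vc{x}(0)\ge\vc{y}(0)$. The definitions give
$\Ps\prec_d\vc{P}$ for any $\vc{P}$, and $\Pn\in\BM_d$ if $\vc{P}\in\BM_d$.

\subsection{Basic results on block-monotone stochastic matrices}

\begin{prop}[Propositions 1.1, 2.2 and 2.3 in \cite{Masu15}]\label{prop-basic}
Let $\vc{S}\in\BM_d$.
\begin{enumerate}
\item The matrix $\vc{\varPsi}=\sum_l\vc{S}(k;l)$ does not depend on $k$. If
$\vc{S}'\prec_d\vc{S}$, then $\sum_l\vc{S}'(k;l)=\vc{\varPsi}$ as well.
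\item If $\vc{x}\prec_d\vc{y}$, then $\vc{x}\vc{S}\prec_d\vc{y}\vc{S}$.
\item Let $\vc{S}$ be irreducible and positive recurrent with stationary vector
$\vc{\eta}$, and let $\vc{S}'\prec_d\vc{S}$. Then $\vc{S}'$ has a single positive
recurrent class, reached almost surely from every state, and its stationary
vector satisfies $\vc{\eta}'\prec_d\vc{\eta}$.
\end{enumerate}
\end{prop}

In the situation of (c), the ergodic theorem and Scheff\'e's lemma give, for
every probability vector $\vc{x}$,
\begin{equation}\label{cesaro}
\lim_{t\to\infty}\Bigl\|\frac1t\sum_{s=1}^t\vc{x}(\vc{S}')^s-\vc{\eta}'\Bigr\|=0.
\end{equation}

Now let $\vc{P}\in\BM_d$, $\vc{\varPsi}=\sum_l\vc{P}(k;l)$ and
$\vc{\varpi}=\sum_k\vc{\pi}(k)$. Then $\vc{\varpi}\vc{\varPsi}=\vc{\varpi}$,
$\varpi_{\min}:=\min_i\varpi(i)>0$ and $\ps\prec_d\vc{\pi}$. Following
\cite{Keil77,Li00}, we use the matrix $\vc{M}=\vc{T}_d^{-1}\vc{P}\vc{T}_d$, whose
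blocks are
\[
\vc{M}(k;l)=\sum_{m\ge l}\{\vc{P}(k;m)-\vc{P}(k-1;m)\},\qquad
\vc{P}(-1;m):=\vc{O}.
\]
Block monotonicity, telescoping and Tonelli's theorem show, in turn, that
\begin{equation}\label{M}
\vc{M}\ge\vc{O},\qquad\sum_k\vc{M}(k;l)\le\vc{\varPsi},\qquad
\vc{x}\vc{P}\vc{T}_d=(\vc{x}\vc{T}_d)\vc{M}
\end{equation}
for every probability vector $\vc{x}$.

\section{Main result}\label{sec-main}

We need three lemmas. The first controls the error at each level and uses no
drift condition. Define
\[
\varepsilon_n=\max_{i\in\bbD}\frac1{\varpi(i)}\sum_{k>n}\pi(k,i),
\qquad\text{so that}\qquad
\ol{\pi}(n)\le\varepsilon_n\le\frac{\ol{\pi}(n)}{\varpi_{\min}}.
\]

\begin{lem}\label{lem-tail}
Let $\vc{P}\in\BM_d$, $n\in\bbN$ and $\vc{\delta}=(\vc{\pi}-\pn)\vc{T}_d$. Then
$\vc{0}\le\vc{\delta}(k)\le\varepsilon_n\vc{\varpi}$ for all $k$. Consequently,
\begin{equation}\label{levelwise}
|{}_{(n)}\pi_n(k,i)-\pi(k,i)|\le\varepsilon_n\varpi(i)\ \text{ on }\bbF,
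\qquad\|\pn-\vc{\pi}\|\le(n+2)\varepsilon_n.
\end{equation}
\end{lem}

\begin{proof}
The inequality $\vc{\delta}\ge\vc{0}$ says that $\pn\prec_d\vc{\pi}$. For the
other inequality, put $\vc{\tau}=\vc{\pi}\vc{T}_d$, so that
$\vc{\tau}\vc{M}=\vc{\tau}$. Define $\vc{g}(0)=\vc{\varpi}$ and
$\vc{g}(k)=(\vc{\tau}(k)-\varepsilon_n\vc{\varpi})^+$ for $k\ge1$. These vectors
are nonincreasing in $k$ and vanish for $k>n$. Hence $\vc{g}=\vc{x}\vc{T}_d$ for
a probability vector $\vc{x}$. For $1\le l\le n$, the $l$th block columns of
$\Pn\vc{T}_d$ and $\vc{P}\vc{T}_d$ coincide, and (\ref{M}) yields
\[
(\vc{x}\,\Pn\vc{T}_d)(l)=\sum_k\vc{g}(k)\vc{M}(k;l)
\ge\sum_k(\vc{\tau}(k)-\varepsilon_n\vc{\varpi})\vc{M}(k;l)
\ge\vc{\tau}(l)-\varepsilon_n\vc{\varpi}.
\]
The left side is nonnegative, so it is at least $\vc{g}(l)$. For $l=0$ and $l>n$
it equals $\vc{g}(l)$. Thus $\vc{x}\prec_d\vc{x}\,\Pn$. By
Proposition~\ref{prop-basic}(b), $\vc{x}\prec_d\vc{x}(\Pn)^t$ for all $t$, and
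(\ref{cesaro}) gives $\vc{x}\prec_d\pn$. Therefore
$\vc{\delta}(k)\le\vc{\tau}(k)-\vc{g}(k)\le\varepsilon_n\vc{\varpi}$.

The first part of (\ref{levelwise}) follows from
$\vc{\pi}(k)-\pn(k)=\vc{\delta}(k)-\vc{\delta}(k+1)$. Summing it over
$\bbF^{\leqslant n}$ and adding $\ol{\pi}(n)\le\varepsilon_n$ gives the second.
\end{proof}

\begin{rem}
For $d=1$ the lemma can also be deduced from known facts: the censored chain is
an augmented truncation \cite{Zhao96}, and the last-column augmentation has the
stochastically largest stationary vector \cite{Gibs87}. For $d\ge2$ the censored
chain is in general not a block-augmented truncation.
\end{rem}

The next two lemmas are stated under a condition that covers all the drift
conditions of this paper.

\begin{cond}\label{cond}
There are $K\in\bbZ_+$, $\beta>0$, vectors $\vc{v},\vc{f}\in\BI_d$ with
$\vc{v},\vc{f}\ge\vc{e}$, and a strictly increasing, concave, differentiable
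function $H$ on $[1,\infty)$ with $H(1)=0$, such that, with $\vc{u}=H(\vc{v})$,
\[
\vc{P}\vc{v}\le\vc{v}+\beta\vc{1}_K\ \text{ on }\bbF,\qquad
\vc{P}\vc{u}\le\vc{u}-\vc{f}\ \text{ on }\bbF\setminus\bbF^{\leqslant K}.
\]
\end{cond}

Fix $n\ge\max(K,1)$. The condition forces $H(V_n)\ge1$, and so $V_n>1$. Let
$\vc{Q}$ be obtained from $\vc{P}$ by setting to zero all columns outside levels
$K+1,\dots,n$, and define
\begin{equation}\label{split}
\vc{N}=\sum_{t\ge0}\vc{Q}^t,\quad
\vc{\xi}=\vc{\pi}^{\leqslant K}\vc{N},\quad
\vc{\zeta}=\vc{\pi}-\vc{\xi},\quad
\vc{\nu}=(\vc{\xi}\vc{P})^{>n},\quad
\vc{\rho}=(\vc{\zeta}\vc{P})^{\leqslant K}.
\end{equation}
Thus $\vc{\zeta}$ is the stationary mass of the paths that have exceeded level
$n$ since their last visit to $\bbF^{\leqslant K}$, and $\vc{\nu}$ and
$\vc{\rho}$ are the flows into and out of that mass. Splitting cycles at their
first exit from the truncation set is also the basis of \cite{Infa22,Glyn25}, and
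concave transforms of drift functions are taken from \cite{Douc04}. What we add
is the sharp estimate of $(\vc{\nu}-\vc{\rho})\vc{u}$ below, which does not use
$\vc{P}\in\BM_d$.

\begin{lem}\label{lem-exc}
Under Condition~\ref{cond}, we have $\vc{\zeta}\ge\vc{0}$, $\vc{\nu}\vc{e}>0$ and
\begin{equation}\label{flow}
\vc{\xi}\vc{P}-\vc{\xi}=\vc{\nu}-\vc{\rho}.
\end{equation}
Moreover, for every $q\ge\vc{\nu}\vc{e}$,
\begin{equation}\label{exc}
\vc{\zeta}\vc{f}\le(\vc{\nu}-\vc{\rho})\vc{u}
\le\min\Bigl\{\frac{\beta H(V_n)}{V_n-1},\ qH\Bigl(1+\frac{\beta}{q}\Bigr)\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Iterating $\vc{\pi}\ge\vc{\pi}^{\leqslant K}+\vc{\pi}\vc{Q}$ gives
$\vc{\pi}\ge\vc{\xi}$. The vector $\vc{\xi}$ is supported by the finite set
$\bbF^{\leqslant n}$ and satisfies
$\vc{\xi}=\vc{\pi}^{\leqslant K}+\vc{\xi}\vc{Q}$. On levels $0,\dots,K$ we have
$\vc{\xi}\vc{P}=\vc{\pi}-\vc{\zeta}\vc{P}=\vc{\xi}-\vc{\rho}$. On levels
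$K+1,\dots,n$ we have $\vc{\xi}\vc{P}=\vc{\xi}\vc{Q}=\vc{\xi}$, and on higher
levels $\vc{\xi}\vc{P}=\vc{\nu}$. This proves (\ref{flow}).

Let $\vc{R}$ be $\vc{P}$ with the columns in $\bbF^{\leqslant K}$ set to zero. By
(\ref{flow}), $\vc{\zeta}\vc{P}=\vc{\zeta}-\vc{\nu}+\vc{\rho}$, and since
$\vc{\rho}=\vc{\zeta}(\vc{P}-\vc{R})$, this reads
$\vc{\zeta}=\vc{\nu}+\vc{\zeta}\vc{R}$. Recurrence gives
$\vc{\zeta}\vc{R}^t\vc{e}\to0$. Hence $\vc{\zeta}=\sum_{t\ge0}\vc{\nu}\vc{R}^t$,
and $\vc{\nu}\ne\vc{0}$ because $\vc{\zeta}\ge\vc{\pi}^{>n}$. Next,
$\vc{\nu}\vc{u}\le H'(1)\vc{\xi}\vc{P}\vc{v}<\infty$. Since $\vc{\nu}\vc{R}^t$
vanishes on $\bbF^{\leqslant K}$, Condition~\ref{cond} yields
\[
\vc{\nu}\vc{R}^t\vc{f}+\vc{\nu}\vc{R}^t(\vc{P}-\vc{R})\vc{u}
+\vc{\nu}\vc{R}^{t+1}\vc{u}\le\vc{\nu}\vc{R}^t\vc{u}.
\]
Telescoping over $t$ gives
$\vc{\zeta}\vc{f}+\vc{\rho}\vc{u}\le\vc{\nu}\vc{u}$, the first inequality in
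(\ref{exc}).

For $c>0$, let $h(x)=\min\{H(x),c(x-1)\}$. This function is concave and
nondecreasing, with slopes at most $c$. Jensen's inequality gives
$\vc{P}h(\vc{v})\le h(\vc{v}+\beta\vc{1}_K)\le h(\vc{v})+c\beta\vc{e}$. By
(\ref{flow}) and $\vc{\xi}\vc{e}\le1$, we get
$(\vc{\nu}-\vc{\rho})h(\vc{v})\le c\beta$. As $h\le H$, it follows that
\begin{equation}\label{chord}
(\vc{\nu}-\vc{\rho})\vc{u}\le c\beta+\vc{\nu}\{H(\vc{v})-h(\vc{v})\}
=c\beta+\vc{\nu}\{H(\vc{v})-c(\vc{v}-\vc{e})\}^+.
\end{equation}
First take $c=H(V_n)/(V_n-1)$. By concavity $H(x)/(x-1)$ is nonincreasing, and
$\vc{v}$ is at least $V_n$ on the support of $\vc{\nu}$. So the last term of
(\ref{chord}) vanishes. Next take $c=H'(x_0)$ with $x_0=1+\beta/q$. Then
$H(x)-c(x-1)$ has its maximum at $x_0$, and this maximum is nonnegative. So the
right side of (\ref{chord}) is at most
$c\beta+q\{H(x_0)-c\beta/q\}=qH(x_0)$.
\end{proof}

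Define the overflow rate $q_{\ast}$ of a truncation and a constant $\Lambda$ by
\begin{equation}\label{Lambda}
q_{\ast}=(\ps\vc{P})^{>n}\vc{e},\qquad
\Lambda=\sum_{k=1}^K\sum_{i\in\bbD}\varpi(i)\{f(k,i)+H(v(k,i)+\beta)\}.
\end{equation}
Note that $\Lambda$ does not depend on $n$, and that $\Lambda=0$ if $K=0$.

\begin{lem}\label{lem-error}
Let $\vc{P}\in\BM_d$ satisfy Condition~\ref{cond}. Then
$\|\pn-\vc{\pi}\|_{\vc{f}}\le2\vc{\zeta}\vc{f}+2\Lambda\varepsilon_n$. If $K=0$,
every block-augmented truncation satisfies
$\|\ps-\vc{\pi}\|_{\vc{f}}\le2\vc{\zeta}\vc{f}$ and $q_{\ast}\ge\vc{\nu}\vc{e}$.
\end{lem}

\begin{proof}
Put $\vc{y}=\vc{\pi}-\ps$. By Lemma~\ref{lem-exc},
$\vc{\pi}\vc{f}=\vc{\xi}\vc{f}+\vc{\zeta}\vc{f}<\infty$. From
$\ps\prec_d\vc{\pi}$ we have $\vc{y}\vc{f}\ge0$ and $\vc{y}(0)\le\vc{0}$. Since
$\Ps\ge\vc{Q}$, we have $\ps\ge(\ps)^{\leqslant K}+\ps\vc{Q}$, and thus
$\ps\ge(\ps)^{\leqslant K}\vc{N}$. Hence
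$\vc{y}^+\le\vc{\zeta}+(\vc{y}^+)^{\leqslant K}\vc{N}$ and
\begin{equation}\label{y}
\|\vc{y}\|_{\vc{f}}=2\vc{y}^+\vc{f}-\vc{y}\vc{f}
\le2\vc{\zeta}\vc{f}+2(\vc{y}^+)^{\leqslant K}\vc{N}\vc{f}.
\end{equation}
If $K=0$, the last term is zero. In that case also $\ps\ge\vc{\xi}$, which gives
$q_{\ast}\ge\vc{\nu}\vc{e}$.

For general $K$, Condition~\ref{cond} implies
$\vc{Q}\vc{f}+\vc{Q}^2\vc{u}\le\vc{Q}\vc{u}$. Iteration and Jensen's inequality
give
\[
\vc{N}\vc{f}\le\vc{f}+\vc{Q}\vc{u}\le\vc{f}+H(\vc{v}+\beta\vc{e}).
\]
For $\Ps=\Pn$, Lemma~\ref{lem-tail} gives
$\vc{y}^+(k)\le\varepsilon_n\vc{\varpi}$, while $\vc{y}^+(0)=\vc{0}$. So the last
term of (\ref{y}) is at most $2\Lambda\varepsilon_n$.
\end{proof}

We now turn to geometric drift. The case $K=0$ of the following assumption is the
hypothesis of Proposition~\ref{prop-old}.

\begin{assumpt}\label{ass-geo}
$\vc{P}\vc{v}\le\gamma\vc{v}+b\vc{1}_K$, where $\vc{e}\le\vc{v}\in\BI_d$,
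$\gamma\in(0,1)$, $b\in(0,\infty)$ and $K\in\bbZ_+$.
\end{assumpt}

For an irreducible matrix this assumption implies positive recurrence, and
$(1-\gamma)\vc{\pi}\vc{v}\le b\vc{\pi}\vc{1}_K<b$ (Theorem 14.3.7 in
\cite{Meyn09}). In particular,
\[
\beta:=b+\gamma-1>0.
\]
We bound the error in the norms $\|\cdot\|_{\vc{v}^\theta}$, $0\le\theta<1$, where
$\theta=0$ gives the total variation norm. Let
\[
H_0(x)=\frac{\log x}{\log(1/\gamma)},\qquad
H_\theta(x)=\frac{x^\theta-1}{1-\gamma^\theta}\quad(0<\theta<1),
\]
and let $\Lambda_\theta$ be the constant in (\ref{Lambda}) for
$\vc{f}=\vc{v}^\theta$ and $H=H_\theta$.

\begin{thm}\label{thm-main}
Let $\vc{P}\in\BM_d$ be irreducible and satisfy Assumption~\ref{ass-geo}. For all
$n\ge\max(K,1)$ and $\theta\in[0,1)$,
\begin{equation}\label{main-K}
\|\pn-\vc{\pi}\|_{\vc{v}^\theta}\le\frac{2\beta H_\theta(V_n)}{V_n-1}
+\frac{2b\Lambda_\theta}{(1-\gamma)\varpi_{\min}V_n}.
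\end{equation}
If $K=0$, then every block-augmented truncation satisfies
\begin{equation}\label{main-0}
\|\ps-\vc{\pi}\|_{\vc{v}^\theta}\le
2\min\Bigl\{\frac{\beta H_\theta(V_n)}{V_n-1},\
q_{\ast}H_\theta\Bigl(1+\frac{\beta}{q_{\ast}}\Bigr)\Bigr\}.
\end{equation}
\end{thm}

\begin{rem}
For $\theta=0$, (\ref{main-0}) improves both parts of
Proposition~\ref{prop-old}. Indeed, $\log(\gamma^mx)\le\gamma^m(x-1)$,
$\log(1/\gamma)\ge1-\gamma$ and $\beta<b$ give
\[
2qH_0(1+\beta/q)<\frac{2b\gamma^m}{1-\gamma}+2mq,\qquad q>0,\ m\in\bbN.
\]
For $\Pn$ we have $q_{\ast}\le\sum_i{}_{(n)}\pi_n(n,i)$, so $q=q_{\ast}$ gives
less than (\ref{old-1}). If $V_n\le b/(1-\gamma)$, the right side of
(\ref{old-2}) exceeds $2$. Otherwise $q=\beta/(V_n-1)$ is less than $b/V_n$ and
gives less than (\ref{old-2}). Compared with (\ref{old-2}) at its best $m$, the
asymptotic gain as $V_n\to\infty$ is a factor of at least
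$b/\{(1-\gamma)\beta\}$, and at least $d$ times this if $\vc{v}$ does not depend
on the phase.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Outside $\bbF^{\leqslant K}$ we have $\vc{e}\le\vc{P}\vc{v}\le\gamma\vc{v}$, and
Jensen's inequality gives
\[
\vc{P}H_\theta(\vc{v})\le H_\theta(\gamma\vc{v})=H_\theta(\vc{v})-\vc{v}^\theta
\]
there. Also $\vc{P}\vc{v}\le\vc{v}+\beta\vc{1}_K$, because $\vc{v}\ge\vc{e}$. Thus
Condition~\ref{cond} holds with $\vc{f}=\vc{v}^\theta$ and $H=H_\theta$. Both
bounds follow from Lemmas~\ref{lem-exc} and \ref{lem-error}, together with
$\varpi_{\min}\varepsilon_n\le\ol{\pi}(n)\le\vc{\pi}\vc{v}/V_n
\le b/\{(1-\gamma)V_n\}$.
\end{proof}

For a fixed chain the error decays faster than the uniform bound.

\begin{coro}\label{coro}
Under the conditions of Theorem~\ref{thm-main}, with any $K$, the following hold.
\begin{enumerate}
\item If $V_n\to\infty$, then $\|\pn-\vc{\pi}\|=o(\min\{n,\log V_n\}/V_n)$.
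\item If $\liminf_nV_{n+1}/V_n>1$, then
$\sum_{n\ge1}n^{-1}V_n\|\pn-\vc{\pi}\|<\infty$. In particular,
$V_n\|\pn-\vc{\pi}\|\to0$ along a set of integers of density one.
\end{enumerate}
\end{coro}

\begin{proof}
Let $t_n=\vc{\pi}^{>n}\vc{v}$, which tends to zero. Then
$\varepsilon_n\le t_n/(\varpi_{\min}V_n)$. Since $\vc{\nu}\le\vc{\pi}^{>n}$,
Lemma~\ref{lem-exc} gives
$\vc{\zeta}\vc{e}\le\vc{\nu}H_0(\vc{v})\le t_nH_0(V_n)/(V_n-1)$. Statement (a)
now follows from Lemma~\ref{lem-error} and (\ref{levelwise}).

In case (b) there is a constant $C$ with $\sum_{n<k}V_n\le CV_{k-1}\le Cv(k,i)$
for $k\ge1$. Hence $\sum_nV_n\ol{\pi}(n)\le C\vc{\pi}\vc{v}<\infty$, and
(\ref{levelwise}) shows that the series converges. By Kronecker's lemma the
nonnegative sequence $V_n\|\pn-\vc{\pi}\|$ has Ces\`aro limit zero, which implies
the last assertion.
\end{proof}

It remains to show that these results cannot be improved. Fix $d$,
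$\gamma\in(0,1)$ and $b>1-\gamma$. Let $\mathcal{C}(V)$ be the set of triples
$(\vc{P},\vc{v},n)$ such that $\vc{P}\in\BM_d$ is irreducible,
Assumption~\ref{ass-geo} holds with $K=0$, and $\min_iv(n,i)\ge V$. A \emph{rule}
is any map that produces a probability vector $\wh{\vc{\pi}}$ on $\bbF$ from
$\vc{v}$, $n$, the drift parameters, and the complete rows of $\vc{P}$ indexed by
$\bbF^{\leqslant n}$.

\begin{thm}\label{thm-opt}
\begin{enumerate}
\item For each $\theta\in[0,1)$, as $V\to\infty$,
\[
\sup_{\mathcal{C}(V)}\|\pn-\vc{\pi}\|_{\vc{v}^\theta}\sim
\frac{2\beta H_\theta(V)}{V}.
\]
\item As $V\to\infty$,
\[
\inf_{\text{\rm rules}}\ \sup_{\mathcal{C}(V)}\|\wh{\vc{\pi}}-\vc{\pi}\|
=\frac{2(b+\gamma-1)}{\log(1/\gamma)}\cdot\frac{\log V+O(1)}{V}.
\]
\item There is a vector $\vc{v}$ with $V_{n+1}/V_n\to\gamma^{-1/2}$ and the
following property. For every positive summable sequence $(c_n)_{n\ge0}$, some
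irreducible $\vc{P}\in\BM_d$ satisfies Assumption~\ref{ass-geo} with $K=0$ and
$n^{-1}V_n\|\pn-\vc{\pi}\|\ge\kappa c_n$ for all $n\in\bbN$, with a constant
$\kappa>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds in (a) and (b) follow from (\ref{main-0}), since $V_n\ge V$,
$H_\theta(x)/(x-1)$ is nonincreasing, and $\pn$ is given by a rule. For the lower
bounds we use Lemma~\ref{lem-lower} with $\phi(x)=(1-\gamma)x$. With
$a=\beta/(1-\gamma)$, the quantities in that lemma are
\[
p=\frac{\beta}{V-1},\qquad z_s=\gamma^s(V+a)-a,\qquad
m=\Bigl\lfloor H_0\Bigl(\frac{V+a}{1+a}\Bigr)\Bigr\rfloor=H_0(V)+O(1).
\]
For large $V$, the right side of (\ref{lower-2}) is at least
$2p(m-1)(1-mp)=\{2\beta H_0(V)+O(1)\}/V$. This proves (b), and (a) for
$\theta=0$. For $\theta>0$, Fatou's lemma gives
\[
\liminf_{V\to\infty}\sum_{s<m}(1-p)^s(z_s/V)^\theta\ge\frac1{1-\gamma^\theta},
\]
so (a) follows from (\ref{lower-1}). Statement (c) is Lemma~\ref{lem-fixed}.
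\end{proof}

\section{Extensions of main result}\label{sec-ext}

We first relax the monotonicity of $\vc{P}$. The next theorem sharpens Theorem
4.1 of \cite{Masu15}, and therefore also Theorem 4.2 there, which is proved by
reduction to it.

\begin{thm}\label{thm-dom}
Suppose that $\vc{P}\prec_d\wt{\vc{P}}$, where $\wt{\vc{P}}\in\BM_d$ is
irreducible and satisfies Assumption~\ref{ass-geo} with $K=0$. Then (\ref{new})
holds for all $n\in\bbN$ and every block-augmented truncation of $\vc{P}$.
\end{thm}

\begin{proof}
We adapt the coupling in Appendix A of \cite{Masu15}. By
Proposition~\ref{prop-basic}(a), $\vc{P}$ and $\wt{\vc{P}}$ have the same phase
matrix $\vc{\varPsi}=(\psi(i,j))$. For $\psi(i,j)>0$, let $G(\cdot\mid k,i,j)$ and
$\wt{G}(\cdot\mid k,i,j)$ be the quantile functions of
$p(k,i;\cdot,j)/\psi(i,j)$ and $\wt{p}(k,i;\cdot,j)/\psi(i,j)$. The hypotheses
give $G(\cdot\mid k,i,j)\le\wt{G}(\cdot\mid k',i,j)$ for $k\le k'$.

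Let $(\wt{X}_0,J_0)$ have the stationary law $\wt{\vc{\pi}}$ of $\wt{\vc{P}}$, and
let $X_0=X_0^{\ast}=0$. Let $J_t$ evolve according to $\vc{\varPsi}$. With fresh
independent uniform variables $U_t$, set
\[
\wt{X}_t=\wt{G}(U_t\mid\wt{X}_{t-1},J_{t-1},J_t),\qquad
X_t=G(U_t\mid X_{t-1},J_{t-1},J_t).
\]
Given $(X^{\ast}_{t-1},J_{t-1},J_t)=(k,i,j)$, set $X^{\ast}_t=G(U_t\mid k,i,j)$ if
this value is at most $n$. Otherwise draw $X_t^{\ast}$ from $\{0,\dots,n\}$ with
probabilities proportional to ${}_{(n)}p_{\ast}(k,i;\cdot,j)-p(k,i;\cdot,j)$. Then
$(X_t,J_t)$, $(X_t^{\ast},J_t)$ and $(\wt{X}_t,J_t)$ have transition matrices
$\vc{P}$, $\Ps$ and $\wt{\vc{P}}$. By induction,
$\max(X_t,X_t^{\ast})\le\wt{X}_t$.

Let $E_t$ be the event that, for some $s\le t$, $\wt{X}_s=0$ and
$1\le\wt{X}_r\le n$ for $s<r\le t$. On $E_t$, the other two chains agree at time
$s$ and make the same moves up to time $t$, so $X_t=X_t^{\ast}$. Their laws at
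time $t$ are therefore at distance at most $2(1-\PP(E_t))$. Marking with a tilde
the objects (\ref{split}) formed from $\wt{\vc{P}}$, we have
\[
\PP(E_t)=\sum_{s=0}^t\wt{\vc{\pi}}^{\leqslant0}\wt{\vc{Q}}^s\vc{e}
\longrightarrow1-\wt{\vc{\zeta}}\vc{e}.
\]
Since $\Ps\prec_d\vc{P}\prec_d\wt{\vc{P}}$, (\ref{cesaro}) applies to both chains
and yields $\|\ps-\vc{\pi}\|\le2\wt{\vc{\zeta}}\vc{e}$. Lemma~\ref{lem-exc} with
$\vc{f}=\vc{e}$ and $H=H_0$ completes the proof.
\end{proof}

When there is only one phase, no dominating chain is needed.

\begin{thm}\label{thm-scalar}
Let $d=1$, and let $\vc{P}$ be any irreducible stochastic matrix satisfying
Assumption~\ref{ass-geo} with $K=0$. Then (\ref{new}) holds for all $n\in\bbN$ and
every augmented truncation.
\end{thm}

\begin{proof}
Condition~\ref{cond} holds with $\vc{f}=\vc{e}$ and $\vc{u}=H_0(\vc{v})$. Since
$\vc{u}$ is nondecreasing, $\Ps\vc{u}\le\vc{P}\vc{u}$. Hence
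$\Ps\vc{u}\le\vc{u}-\vc{e}$ outside state $0$, so $\Ps$ reaches $0$ from every
state and $\ps$ is unique. Put $c={}_{(n)}\pi_{\ast}(0)/\pi(0)$. As in
Lemma~\ref{lem-error}, $\ps\ge(\ps)^{\leqslant0}\vc{N}=c\vc{\xi}$.

If $c\ge1$, both $\vc{\pi}$ and $\ps$ are at least $\vc{\xi}$, so the error is at
most $2\vc{\zeta}\vc{e}$. If $c<1$, both are at least $c\vc{\xi}$, so the error is
at most $2\vc{\zeta}_{\ast}\vc{e}$, where $\vc{\zeta}_{\ast}=\ps-c\vc{\xi}$. This
nonnegative vector has finite support and vanishes at $0$. By stationarity of
$\ps$ and (\ref{flow}),
\[
\vc{\zeta}_{\ast}\vc{e}\le\vc{\zeta}_{\ast}(\vc{u}-\Ps\vc{u})
=c\,\vc{\xi}(\Ps\vc{u}-\vc{u})
\le c\,\vc{\xi}(\vc{P}\vc{u}-\vc{u})=c\,(\vc{\nu}-\vc{\rho})\vc{u}.
\]
In both cases (\ref{exc}) gives (\ref{new}).
\end{proof}

We next consider the drift condition of Douc et al.\ \cite{Douc04}:
\begin{equation}\label{subgeo}
\vc{P}\vc{v}\le\vc{v}-\phi(\vc{v})+b\vc{1}_K,\qquad\vc{e}\le\vc{v}\in\BI_d,
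\end{equation}
where $\phi:[1,\infty)\to(0,\infty)$ is continuous, nondecreasing and concave. As
before, $\vc{\pi}\phi(\vc{v})<b$, so that $\beta:=b-\phi(1)>0$. Let
$H_\phi(x)=\int_1^x\mathrm{d}y/\phi(y)$, and let $\Lambda_\phi$ be the constant in
(\ref{Lambda}) for $\vc{f}=\vc{e}$ and $H=H_\phi$. For fixed $\phi$ and
$b>\phi(1)$, define $\mathcal{C}_\phi(V)$ like $\mathcal{C}(V)$, using
(\ref{subgeo}) with $K=0$.

\begin{thm}\label{thm-sub}
\begin{enumerate}
\item Let $\vc{P}\in\BM_d$ be irreducible and satisfy (\ref{subgeo}). For
$n\ge\max(K,1)$,
\[
\|\pn-\vc{\pi}\|\le\frac{2\beta H_\phi(V_n)}{V_n-1}
+\frac{2b\Lambda_\phi}{\varpi_{\min}\phi(V_n)}.
\]
If $K=0$, the last term is zero and the bound holds for every block-augmented
truncation.
\item If $\phi(x)\to\infty$ and $\phi(x)/x\to0$ as $x\to\infty$, then, as
$V\to\infty$,
\[
\inf_{\text{\rm rules}}\ \sup_{\mathcal{C}_\phi(V)}\|\wh{\vc{\pi}}-\vc{\pi}\|
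\sim\sup_{\mathcal{C}_\phi(V)}\|\pn-\vc{\pi}\|\sim\frac{2\beta H_\phi(V)}{V}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Let $K=0$, $\phi(x)=cx^\alpha$ with $0<\alpha<1$, and $V=\min_iv(n,i)$. The a
priori bound in Theorem 3.1 of \cite{Masu16} has order
$m^{-\alpha/(1-\alpha)}+mV^{-\alpha}$, which is $V^{-\alpha^2}$ at the best $m$.
By Theorem~\ref{thm-sub}, the worst-case error is asymptotic to
$2\beta V^{-\alpha}/\{c(1-\alpha)\}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
The function $H_\phi$ is concave with derivative $1/\phi$. Hence, outside
$\bbF^{\leqslant K}$,
\[
\vc{P}H_\phi(\vc{v})\le H_\phi(\vc{v}-\phi(\vc{v}))\le H_\phi(\vc{v})-\vc{e}.
\]
So Condition~\ref{cond} holds, and (a) follows from Lemmas~\ref{lem-exc} and
\ref{lem-error} and $\ol{\pi}(n)\le b/\phi(V_n)$.

Statement (a) gives the upper bound in (b). For the lower bound, take $p$, $z_s$
and $m$ from Lemma~\ref{lem-lower}. For $s<m$ we have
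$H_\phi(z_s)-H_\phi(z_{s+1})\ge1$. Thus $m\le H_\phi(V)=o(V)$ and $mp\to0$. Put
$x'=x-\phi(x)-\beta$. As $x\to\infty$ we have $x'/x\to1$, and concavity gives
$\phi(x')\ge\phi(x)(x'-1)/(x-1)$. Therefore
\[
H_\phi(x)-H_\phi(x')\le\frac{\phi(x)+\beta}{\phi(x')}\longrightarrow1.
\]
Given $\eta>0$, choose $x_0$ such that $x'\ge1$ and
$H_\phi(x)-H_\phi(x')\le1+\eta$ for $x\ge x_0$. Following $z_s$ until it first
falls below $x_0$, we find $(1+\eta)m\ge H_\phi(V)-H_\phi(x_0)$. Since
$H_\phi(V)\to\infty$, this shows $m\sim H_\phi(V)$. The right side of
(\ref{lower-2}) is thus asymptotic to $2\beta H_\phi(V)/V$.
\end{proof}

\section{Applications}\label{sec-app}

By (\ref{trivial}) and (\ref{levelwise}), the error of $\pn$ for a block-monotone
chain lies between constant multiples of $\ol{\pi}(n)$ and $n\ol{\pi}(n)$. We show
that GI/G/1-type chains with aperiodic increments are at the lower end.

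\begin{assumpt}\label{ass-gig}
(i) $\vc{P}\in\BM_d$ is irreducible and positive recurrent;
(ii) $\vc{P}(k;l)=\vc{A}(l-k)$ for $k,l\ge1$, where
$\vc{A}=\sum_{k\in\bbZ}\vc{A}(k)$ is stochastic; and
(iii) $\mu:=\sum_k|k|\vc{\varpi}\vc{A}(k)\vc{e}<\infty$ and
$\sum_kk\vc{\varpi}\vc{A}(k)\vc{e}<0$.
\end{assumpt}

Letting $k\to\infty$ in $\sum_{l\ge1}\vc{A}(l-k)\le\vc{\varPsi}$ gives
$\vc{A}\le\vc{\varPsi}$. Hence $\vc{A}=\vc{\varPsi}$, which is irreducible. For
$l\ge1$ we also have
\begin{equation}\label{MA}
\vc{M}(k;l)=\vc{A}(l-k)\quad(k\ge2),\qquad
\vc{M}(0;l)+\vc{M}(1;l)=\sum_{k=-\infty}^1\vc{A}(l-k).
\end{equation}
Write $\wh{\vc{A}}(z)=\sum_kz^k\vc{A}(k)$ for $|z|=1$, and likewise for other
summable sequences. We call the increments \emph{aperiodic} if
\begin{equation}\label{aper}
\det(\vc{I}-\wh{\vc{A}}(z))\ne0\qquad\text{for }|z|=1,\ z\ne1.
\end{equation}
For $d=1$ this means that $\{k:A(k)>0\}$ has greatest common divisor one.

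As in classical renewal theory, we use Wiener's lemma (Theorem 18.21 in
\cite{Rudi87}): if a function on the unit circle has absolutely summable Fourier
coefficients and no zero, then its reciprocal has absolutely summable Fourier
coefficients.

\begin{lem}\label{lem-wiener}
Under Assumption~\ref{ass-gig} and (\ref{aper}), there are $d\times d$ matrices
$\vc{W}(k)$, $k\in\bbZ$, such that
\[
(\vc{I}-\wh{\vc{A}}(z))\wh{\vc{W}}(z)=(1-z)\vc{I}\ \ (|z|=1),\qquad
w:=\max_i\sum_{k,j}|W(k)_{ij}|<\infty.
\]
\end{lem}

\begin{proof}
Write $\det(\vc{I}-\wh{\vc{A}}(z))=\sum_kc_kz^k$. Then $\sum_kc_k=0$. Also
$\sum_k(1+|k|)|c_k|<\infty$, because this property holds for the entries of
$\wh{\vc{A}}$ and is preserved by sums and products. The function
$(z^k-1)/(1-z)$ is a sum of $|k|$ monomials with coefficients $\pm1$. Hence the
determinant equals $(1-z)E(z)$, where $E$ has absolutely summable coefficients and
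$E(1)=-\sum_kkc_k$.

Since $\vc{A}$ is irreducible and stochastic,
$\operatorname{adj}(\vc{I}-\vc{A})=\kappa\vc{e}\vc{\varpi}$ with $\kappa\ne0$.
Jacobi's formula for the derivative of a determinant gives
$E(1)=\kappa\sum_kk\vc{\varpi}\vc{A}(k)\vc{e}\ne0$. By (\ref{aper}), $E$ has no
zero elsewhere on the circle. Wiener's lemma shows that
$\wh{\vc{W}}=\operatorname{adj}(\vc{I}-\wh{\vc{A}})/E$ has the stated properties.
\end{proof}

\begin{thm}\label{thm-gig}
Under Assumption~\ref{ass-gig} and (\ref{aper}), for all $n\in\bbN$,
\[
2\ol{\pi}(n)\le\|\pn-\vc{\pi}\|\le(4+2\mu w)\varepsilon_n
\le\frac{4+2\mu w}{\varpi_{\min}}\,\ol{\pi}(n).
\]
\end{thm}

\begin{rem}
Ouchi and Masuyama \cite{Ouch23} obtain an asymptotic formula for the total
variation error of a different approximation, the level-increment truncation of
heavy-tailed M/G/1-type chains. Theorem~\ref{thm-gig} assumes block monotonicity
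but nothing about the shape of the tail.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-gig}]
Only the middle inequality needs proof, and by (\ref{levelwise}) we may assume
$n\ge2$. With $\vc{\delta}$ as in Lemma~\ref{lem-tail}, let
$\vc{y}(k)=\vc{\delta}(k)$ for $k\in S:=\{2,\dots,n\}$ and $\vc{y}(k)=\vc{0}$ for
all other integers $k$. Put
\[
\vc{r}(l)=\vc{y}(l)-\sum_k\vc{y}(k)\vc{A}(l-k),\qquad l\in\bbZ.
\]
For $l\in S$, stationarity of $\vc{\pi}$ and $\pn$ and (\ref{M}) give
$\vc{\delta}(l)=\sum_{k\ge0}\vc{\delta}(k)\vc{M}(k;l)$. All terms are nonnegative,
so $\vc{r}(l)\ge\vc{0}$ by (\ref{MA}). For $l\notin S$ clearly
$\vc{r}(l)\le\vc{0}$. Moreover $\sum_l\vc{r}(l)\vc{e}=0$, because $\vc{A}$ is
stochastic. For each $m\in\bbZ$, at most $|m|$ elements $k\in S$ have
$k+m\notin S$. Lemma~\ref{lem-tail} therefore yields
\[
\sum_l\|\vc{r}(l)\|=2\sum_{l\notin S}\sum_{k\in S}\vc{y}(k)\vc{A}(l-k)\vc{e}
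\le2\mu\varepsilon_n.
\]
From $\wh{\vc{r}}=\wh{\vc{y}}(\vc{I}-\wh{\vc{A}})$ and Lemma~\ref{lem-wiener} we
get $(1-z)\wh{\vc{y}}(z)=\wh{\vc{r}}(z)\wh{\vc{W}}(z)$. Comparing coefficients,
\[
\sum_k\|\vc{y}(k)-\vc{y}(k+1)\|\le2\mu w\varepsilon_n.
\]
This bounds the contribution of levels $2,\dots,n-1$ to $\|\pn-\vc{\pi}\|$. Each
of the levels $0$, $1$ and $n$ contributes at most $\varepsilon_n$, and so do all
levels above $n$ together.
\end{proof}

For light tails, a Markov-modulated form of Kingman's inequality \cite{King70}
makes the bounds explicit. We include its proof.

\begin{thm}\label{thm-light}
Let Assumption~\ref{ass-gig} hold. Suppose that $\alpha>1$ and a row vector
$\vc{\ell}\ge\vc{\varpi}$ satisfy $\sum_k\alpha^k\vc{\ell}\vc{A}(k)\le\vc{\ell}$,
and let $C=\max_i\ell(i)/\varpi(i)$. Then $\|\pn-\vc{\pi}\|\le C(n+2)\alpha^{-n}$
for all $n\in\bbN$. Under (\ref{aper}), also
\[
\|\pn-\vc{\pi}\|\le C(4+2\mu w)\alpha^{-n}.
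\]
\end{thm}

\begin{proof}
Call a probability vector $\vc{x}$ good if $(\vc{x}\vc{T}_d)(0)=\vc{\varpi}$ and
$(\vc{x}\vc{T}_d)(k)\le\alpha^{1-k}\vc{\ell}$ for $k\ge2$. Note that
$\vc{\varpi}\le\alpha^{1-k}\vc{\ell}$ for $k\le1$. If $\vc{x}$ is good, (\ref{M})
and (\ref{MA}) thus give, for $l\ge2$,
\[
(\vc{x}\vc{P}\vc{T}_d)(l)\le\sum_{k\in\bbZ}\alpha^{1-k}\vc{\ell}\vc{A}(l-k)
\le\alpha^{1-l}\vc{\ell},
\]
so $\vc{x}\vc{P}$ is good. Since $(\vc{\varpi},\vc{0},\vc{0},\dots)$ is good,
(\ref{cesaro}) shows that $\vc{\pi}$ is good. Hence
$\varepsilon_n\le C\alpha^{-n}$, and we apply (\ref{levelwise}) and
Theorem~\ref{thm-gig}.
\end{proof}

The bounds in Section 5 of \cite{Masu15} have order $n\alpha^{-n}$ and require the
spectral radius of $\sum_k\alpha^k\vc{A}(k)$ to be less than one.
Theorem~\ref{thm-light} also admits spectral radius one, with $\vc{\ell}$ a left
Perron vector, and it removes the factor $n$ under (\ref{aper}).

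Finally we show that (\ref{aper}) cannot be omitted. Let $d=1$, $0<p<1/2$ and
$r=p/(1-p)$. From $k\ge1$, move to $k+2$ with probability $p$ and to $(k-2)^+$
otherwise. From $0$, move to $0$, $1$, $2$ with probabilities $1-p$, $p/2$, $p/2$.
This chain satisfies Assumption~\ref{ass-gig}, and $p\pi(k)=(1-p)\pi(k+2)$ for
$k\ge1$, so $\ol{\pi}(n)$ has exact order $r^{n/2}$. Let $n\ge4$ and $\vc{x}=\pn$.
For $1\le k\le n-3$ with $n-k$ odd, balance for the set $\{k+2,k+4,\dots,n-1\}$
reads
\[
px(k)-(1-p)x(k+2)=px(n-1).
\]
Iterating from the least such $k$, say $k_0\in\{1,2\}$, and using
$x(k_0)\ge x(0)p/2\ge\pi(0)p/2$, we obtain $x(n-1)\ge(1-r)r^{n/2}\pi(0)p/2$.
Subtracting the balance equations of $\vc{\pi}$ and summing over $k$, we obtain
$\|\vc{x}-\vc{\pi}\|\ge\lfloor(n-2)/2\rfloor px(n-1)$. With (\ref{levelwise}),
this shows that the error has exact order $n\ol{\pi}(n)$.

\appendix
\section{Extremal chains}

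It suffices to construct examples with $d=1$. For general $d$, attach a phase
drawn independently and uniformly from $\bbD$ at each step, and let $\vc{v}$
depend only on the level. This preserves irreducibility, monotonicity, the drift
condition and the error of $\pn$. Summing the output of a rule over the phases
does not increase its error.

All our examples have the form
\begin{equation}\label{max}
X_t=\max\{\sigma(X_{t-1}),Y_t\}.
\end{equation}
Here $\sigma:\bbZ_+\to\bbZ_+$ is nondecreasing, with $\sigma(0)=0$ and
$\sigma(k)<k$ for $k\ge1$, and the $Y_t$ are independent copies of a variable $Y$
that takes every value in $\bbZ_+$ with positive probability. Such a chain is
monotone and irreducible. On $\{0,\dots,n\}$, its last-column-augmented truncation
is obtained by replacing $Y_t$ with $\min(Y_t,n)$. If $v$ is nondecreasing,
$v(0)=1$ and $\EE[v(Y)]\le1+\beta$, then $v(\max(k,l))\le v(k)+v(l)-1$ gives
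\begin{equation}\label{max-drift}
(\vc{P}\vc{v})(k)\le v(\sigma(k))+\beta,\qquad k\in\bbZ_+.
\end{equation}

\begin{lem}\label{lem-lower}
Let $\phi$ be as in (\ref{subgeo}), $\beta=b-\phi(1)>0$, $V>1+\beta$ and
$p=\beta/(V-1)$. Put $z_0=V$, and $z_{s+1}=z_s-\phi(z_s)-\beta$ as long as
$z_s\ge1$. Let $m$ be the last index with $z_m\ge1$, and suppose that $m\ge2$.
Then, for $\theta\in[0,1)$ and every rule,
\begin{align}
\sup_{\mathcal{C}_\phi(V)}\|\pn-\vc{\pi}\|_{\vc{v}^\theta}
&\ge2p\sum_{s=0}^{m-1}(1-p)^sz_s^\theta,\label{lower-1}\\
\sup_{\mathcal{C}_\phi(V)}\|\wh{\vc{\pi}}-\vc{\pi}\|
&\ge2p\sum_{s=1}^{m-1}(1-p)^s.\label{lower-2}
\end{align}
\end{lem}

\begin{proof}
Fix integers $L\ge2$ and $r\in\{1,\dots,L-1\}$, and let $n=(m-1)L+1$. Define
\[
v(k)=\begin{cases}1,&k=0,\\ z_{m-\lceil k/L\rceil},&1\le k\le n,\\ V,&k>n,\end{cases}
\qquad
\sigma(k)=\begin{cases}(k-L)^+,&k\le n,\\ n-L+r,&k>n.\end{cases}
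\]
Both functions are nondecreasing, and $v(n)=V$. The recursion for $z_s$ gives
$v(\sigma(k))+\beta\le v(k)-\phi(v(k))$ for $k\ge1$, while
$v(\sigma(0))+\beta=1-\phi(1)+b$.

For small $\eta>0$, let $Y$ have mass $\eta2^{-l}$ at each $l\ge1$, an additional
mass $p_\eta$ at $n+1$, and the remaining mass at $0$. Choose $p_\eta$ so that
$\EE[v(Y)]=1+\beta$. As $\eta\to0$ we have $p_\eta\to p\in(0,1)$, so this is a
distribution with full support. By (\ref{max-drift}), the chain (\ref{max}) gives
a triple in $\mathcal{C}_\phi(V)$.

The $m$th iterate $\sigma^m$ is identically zero, and $\sigma$ commutes with
maxima. Hence $X_m=\max_{0\le s<m}\sigma^s(Y_{m-s})$ whatever $X_0$ is, and
$\vc{\pi}$ is the law of this maximum. The same holds for $\pn$ with $\min(Y_t,n)$
in place of $Y_t$. As $\eta\to0$, both laws converge in total variation. Both
limits have mass $(1-p)^m$ at $0$. For $0\le s<m$, the limit of $\pn$ has mass
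$p(1-p)^s$ at $n-sL$, and the limit of $\vc{\pi}$ has the same mass at
$\sigma^s(n+1)$. The latter state is $n+1$ for $s=0$ and $n-sL+r$ for $s\ge1$.
These $2m$ states are distinct, and $v$ equals $z_s$ at the two states with index
$s$. Since $v$ is bounded, (\ref{lower-1}) follows.

For fixed $L$ and $\eta$, the data $v$, $n$ and the rows $0,\dots,n$ of $\vc{P}$ do
not depend on $r$. Hence neither does $\wh{\vc{\pi}}$. The sets
$S_r=\{n-sL+r:1\le s<m\}$ are disjoint, so $\wh{\vc{\pi}}$ gives mass at most
$1/(L-1)$ to one of them. For the chain with this $r$,
\[
\|\wh{\vc{\pi}}-\vc{\pi}\|\ge2\sum_{k\in S_r}\pi(k)-\frac2{L-1}.
\]
For each $r$, the sum tends to $p\sum_{s=1}^{m-1}(1-p)^s$ as $\eta\to0$. Letting
$\eta\to0$ and then $L\to\infty$ proves (\ref{lower-2}).
\end{proof}

\begin{lem}\label{lem-fixed}
Let $\beta=b+\gamma-1>0$ and $a=\beta/(1-\gamma)$. The vector given by $v(0)=1$ and
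$v(k)=(1+a)\gamma^{-(k+1)/2}-a$, $k\ge1$, has the property stated in
Theorem~\ref{thm-opt}(c).
\end{lem}

\begin{proof}
In (\ref{max}), take $\sigma(k)=(k-2)^+$ and $\PP(Y=l+1)=\eta c_l/v(l+1)$ for
$l\ge0$, where $0<\eta\sum_lc_l<\min(1,\beta)$. Then $\PP(Y=0)>0$ and
$\EE[v(Y)]\le1+\beta$. We have $v(\sigma(k))+\beta\le\gamma v(k)$ for $k\ge1$,
with equality unless $k=2$, and $v(0)+\beta=\gamma+b$. By (\ref{max-drift}),
Assumption~\ref{ass-geo} holds with $K=0$.

Let $\Pi$ and $\Pi_n$ be the distribution functions of $\vc{\pi}$ and $\pn$. For
$0\le k<n$, both satisfy $F(k)=\PP(Y\le k)F(k+2)$. Since
$\Pi_n(n)=\Pi_n(n+1)=1$, the ratio $\Pi_n(k)/\Pi(k)$, $k\le n$, equals $1/\Pi(n)$
if $n-k$ is even and $1/\Pi(n+1)$ otherwise. For $1\le k\le n$ with $n-k$ even,
it follows that
\begin{align*}
{}_{(n)}\pi_n(k)-\pi(k)
&=\Pi(k)\Bigl(\frac1{\Pi(n)}-1\Bigr)-\Pi(k-1)\Bigl(\frac1{\Pi(n+1)}-1\Bigr)\\
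&\ge\Pi(k-1)\Bigl(\frac1{\Pi(n)}-\frac1{\Pi(n+1)}\Bigr)\ge\pi(0)\pi(n+1).
\end{align*}
There are at least $n/2$ such $k$, and $\pi(n+1)\ge\pi(0)\PP(Y=n+1)$. Therefore
\[
\|\pn-\vc{\pi}\|=2(\pn-\vc{\pi})^+\vc{e}\ge\eta\,\pi(0)^2\,nc_n/V_n.\qedhere
\]
\end{proof}

\end{document}
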